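\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[A Hall--Higman type theorem for groups of small rank]{A short proof of the Hall--Higman type theorem for exceptional groups of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

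\begin{abstract}
Tiep and Zalesski showed that, for the exceptional groups of Lie type of BN-pair rank at most $2$, a semisimple element of prime power order $n$ has a minimum polynomial of degree $n$ in every non-linear irreducible cross-characteristic representation. We give a short proof that uses no decomposition matrices. It also covers the one case which their statement left undecided.
\end{abstract}

\maketitle

\section{Introduction}

The Hall--Higman theorem bounds from below the minimum polynomial degree of a $p$-element in a representation of a $p$-solvable group. Tiep and Zalesski obtained analogues for the classical groups in \cite{TZ08} and for the exceptional groups of BN-pair rank at most $2$ in \cite{TZ22}. The aim of this paper is a simpler proof of the latter result, in the following form.

\begin{theo}\label{main}
Let $G$ be one of the groups ${}^2B_2(q)$ $(q>2)$, ${}^2G_2(q)$ $(q>3)$, ${}^2F_4(q)$, $G_2(q)$ $(q>2)$, ${}^3D_4(q)$, where $q$ is a power of the prime $r$. Let $g\in G$ be a $p$-element for a prime $p\neq r$. Then the minimum polynomial of $g$ has degree $|g|$ in every irreducible representation of $G$ of dimension greater than $1$ over a field of characteristic $\ell\neq r$.
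\end{theo}

This is \cite[Theorem 1.1]{TZ22} without the possible exception $G={}^2F_4(8)$, $\ell=3$, $p=109$. That exception is also absent from the list in the later paper \cite{TZ25}, so we claim novelty only for the proof. We have made two necessary provisos explicit. The non-simple group $G_2(2)$, treated separately in \cite[\S 7]{TZ22}, has an element of order $7$ and a representation of dimension $6$. The group ${}^2F_4(2)$ has a non-trivial linear character.

Earlier cases are due to Zalesski: see \cite{Z99} for cyclic Sylow $p$-subgroups and $\ell\in\{0,p\}$, and \cite{Z08} for $\ell=0$ and $p>2$. The proof in \cite{TZ22} goes through the decomposition matrices of all five families, prime by prime, and includes a study of the Jordan forms of $2$-elements of $\SU_3(q)$. We replace these steps by three arguments.

\begin{enumerate}[\rm(i)]
\item For the self-centralizing tori, the difficulty is to show that $g$ has the eigenvalue $1$. The relevant Brauer character value is an inner product with a Green function, so it can be estimated from the restriction to a Sylow $r$-subgroup. That restriction is an ordinary character, and the estimates are independent of $\ell$.
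\item If $g$ has no fixed vector, then the complement in the normalizer of the torus acts freely. This forces the character to vanish on certain unipotent classes, which leads quickly to a contradiction for the Suzuki and Ree groups.
\item A multiplicity one argument for $\GL_2(q)$, valid for all $\ell$, handles the divisors $p$ of $q+1$, including $p=\ell=2$.
\end{enumerate}

Several ideas come from earlier work. The reduction to unipotent blocks follows \cite[\S 4]{TZ08} and \cite[\S 3]{TZ22}. The subgroups to which we restrict are mostly those of \cite{Z08,TZ22}, and Lemma \ref{generic} adapts the argument by which non-Weil constituents are found in \cite[\S 7]{TZ22}. Lemma \ref{higman} is Higman's classical argument, and Lemma \ref{gl2} uses the Gelfand--Kazhdan trick. No result of \cite{TZ08,TZ22,TZ25,Z99,Z08} is used in the proofs. Besides general Deligne--Lusztig and block theory, we use the known structure of the groups, the Landazuri--Seitz bounds, some ordinary character values from \cite{W,Sp}, and the published tables for a few small groups.

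\medskip
{\bf Notation.} We may assume that the ground field $F$ is algebraically closed. For a module $W$ we write $\deg_W(x)$ for the degree of the minimum polynomial of $x$ on $W$, and $W^X$ for the fixed space of $X$. Brauer characters are extended by zero to the $\ell$-singular elements; for $\ell=0$ they are ordinary characters. The Steinberg character is $\St$. The Deligne--Lusztig characters of a maximal torus $T$ are $R_T(\theta)$, and $\QC_T$ is the Green function, extended by zero outside the unipotent elements. A class function is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters. The groups $\GL_3^\ep(q)$ and $\SL_3^\ep(q)$ are linear for $\ep=1$ and unitary for $\ep=-1$.

Throughout, $G$ and $g$ are as in Theorem \ref{main}, $n=|g|>1$, and $U$ is a Sylow $r$-subgroup of $G$. We fix a simple $FG$-module $V$ with $\dim V>1$, and denote its Brauer character by $\phi$. Note that $V$ is faithful. To prove that $\deg_V(g)=n$, it suffices to do so on one composition factor of the restriction of $V$ to a subgroup containing $g$.

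\section{Preliminaries}

\begin{lemma}\label{higman}
Let $\gen g$ act on an abelian $r$-group $A$, and let $W$ be a module for $A\rtimes\gen g$. If $g^{n/p}$ moves some character of $A$ occurring in $W$, then $\deg_W(g)=n$. This happens if $\gen g$ is faithful on $A$ and $A$ is faithful on $W$.
\end{lemma}

\begin{proof}
The orbit of such a character gives $n$ independent weight spaces, permuted cyclically by $g$. If $A$ is faithful on $W$, the characters occurring in $W$ generate the dual group of $A$.
\end{proof}

\begin{lemma}\label{tensor}
Let $x_1,x_2$ be invertible matrices over $F$ with $x_1^n,x_2^n$ scalar, and with minimum polynomials of degrees $d_1,d_2$. If $d_1+d_2>n$, then the minimum polynomial of $x_1\otimes x_2$ has degree $n$.
\end{lemma}

\begin{proof}
Rescale so that $x_1^n=x_2^n=1$. If the degree is less than $n$, then $\sum_{i=0}^{n-1}\zeta^i x_1^i\otimes x_2^i=0$ for some $\zeta$ with $\zeta^n=1$. Let $\Lambda=F[t]/(t^n-1)$. The tensor $\sum\zeta^i t^i\otimes t^i\in\Lambda\otimes\Lambda$ has rank $n$. So its image in $F[x_1]\otimes F[x_2]$ has rank at least $n-(n-d_1)-(n-d_2)>0$, a contradiction.
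\end{proof}

We pass from special to general linear or unitary groups by the following standard remark (compare \cite[\S 3]{TZ25}).

\begin{lemma}\label{clifford}
Let $x\in X\lhd H$ with $H=XC_H(x)$. Every simple $FX$-module $W$ is a constituent of a simple $FH$-module $\widetilde W$, and $\deg_W(x)=\deg_{\widetilde W}(x)$.
\end{lemma}

\begin{proof}
Take a simple quotient $\widetilde W$ of $\Ind_X^HW$. Its restriction to $X$ is a direct sum of $C_H(x)$-conjugates of $W$.
\end{proof}

\begin{lemma}\label{gl2}
Let $W$ be a simple $F\GL_2(q)$-module on which $\SL_2(q)$ acts non-trivially. Let $x$ be an element of a non-split torus, of order $m$ modulo scalars. Then $\deg_W(x)\geq m-2m/(q+1)$.
\end{lemma}

\begin{proof}
Write $M_2(\FF_q)=K\oplus Kj$, where $K=\FF_{q^2}$ contains $x$, $j^2=1$ and $ja=a^qj$ for $a\in K$. The map $\sigma(a+bj)=a+b^qj$ is an anti-automorphism. Every $h=a+bj$ is $K^\times$-conjugate to $\sigma(h)$: if $b\ne0$, conjugate by $b^q$.

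Let $\tau$ generate $K^\times$, and let $\theta$ be an eigenvalue of $\tau$ on $W$. Fix $0\neq\lam\in W^*$ with $\lam\circ\tau=\theta\lam$. If $0\neq v\in W$ and $\tau v=\theta v$, then the function $h\mapsto\lam(hv)$ is invariant under conjugation by $K^\times$, hence under $\sigma$. Therefore
$$\lam(\sigma(h)kv)=\lam(\sigma(k)hv)\qquad\text{for all }h,k\in\GL_2(q).$$
Regard both sides as functions of $h$, and let $k$ vary. The left sides span a space that does not depend on $v$. The right sides span the image of $W^*\otimes v$ under the matrix coefficient map, and this map is injective on $W^*\otimes W$ by Burnside's theorem. So $v$ is unique up to a scalar.

Thus $W$ is a cyclic $F[\tau]$-module, and so is generated over $F[x]$ by $(q+1)/m$ elements. On the other hand, $\dim W\geq q-1$, as the $q-1$ non-trivial characters of a Sylow $r$-subgroup are conjugate. Hence $\deg_W(x)\geq m(q-1)/(q+1)$.
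\end{proof}

Call a maximal torus of $G$ \emph{elliptic} if the underlying algebraic torus lies in no proper parabolic subgroup stable under the Steinberg endomorphism.

\begin{lemma}\label{regular}
Either $g$ lies in a Levi subgroup of a maximal parabolic subgroup of $G$, or $g$ is a regular element of an elliptic torus. In the second case $n$ is at least the Coxeter number of the ambient algebraic group, which is $6$ for $G_2$ and $D_4$, and $12$ for $F_4$.
\end{lemma}

\begin{proof}
A non-regular $g$ centralizes a non-trivial $r$-element, so lies in a proper parabolic subgroup by the Borel--Tits theorem. An $r'$-element of a parabolic subgroup lies in a Levi complement. This gives the first claim.

Represent the class of $g$ in the adjoint group by a point $v$ of the closed fundamental alcove, with $nv$ in the coweight lattice. If $g$ is regular, then $v$ is an interior point. So each simple root takes a value at least $1/n$ at $v$, and the highest root takes a value at most $1-1/n$. Hence $n$ exceeds the height of the highest root.
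\end{proof}

As in \cite{TZ22}, a few small cases are read from tables.

\begin{lemma}\label{small}
Theorem {\rm\ref{main}} holds if $\ell\neq p$ and $(G,p)$ is one of $(G_2(3),13)$, $({}^3D_4(2),7)$, $({}^3D_4(2),13)$, $({}^2F_4(2),13)$.
\end{lemma}

\begin{proof}
Here $n=p$, and the eigenvalue multiplicities of $g$ are given by the character tables of $G_2(3)$, ${}^3D_4(2)$ and ${}^2F_4(2)'$ in \cite{Atlas,JLPW}.
\end{proof}

\section{Brauer characters at regular semisimple elements}

Let $H$ be a finite reductive group in characteristic $r$, arising from an algebraic group with connected center. (For ${}^3D_4(q)$ we use the adjoint group.) For a semisimple $\ell'$-element $s$ of the dual group, let $\EC_\ell(H,s)$ be the union of the Lusztig series labelled by the elements with $\ell'$-part $s$. We use the following results.

\begin{enumerate}[\rm(A)]
\item Each $\EC_\ell(H,s)$ is a union of $\ell$-blocks \cite{BM}. We call the irreducible Brauer characters in $\EC_\ell(H,1)$ \emph{unipotent}.
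\item If all simple factors of the algebraic group have type $A$, then every unipotent Brauer character is an integral combination of the reductions of ordinary unipotent characters \cite[Theorem 5.1]{GH}. In particular, it is a constituent of one of these reductions.
\item We have $\sum_\theta R_T(\theta)=|T|\QC_T$. Green functions of non-conjugate tori are orthogonal, and $(\QC_T,\QC_T)=|W(T)|/|T|$, where $W(T)$ is the relative Weyl group. Characteristic functions of semisimple classes and Gelfand--Graev characters are uniform. For a class function $\psi$ and a regular element $t\in T$,
\begin{equation}\label{DL}
\psi(t)=\sum_\theta(\psi,R_T(\theta))\,\theta(t).
\end{equation}
See \cite[4.2, 6.9, 7.5, 7.6, 10.7]{DL}.
\end{enumerate}

\begin{lemma}\label{green}
Let $\psi$ be a unipotent Brauer character of $H$.
\begin{enumerate}[\rm(i)]
\item If $t\in T$ is a regular $\ell'$-element, then $\psi(t)=|T|(\psi,\QC_T)$.
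\item There is a complex linear combination $\tilde\psi$ of ordinary unipotent characters such that $(\psi,\xi)=(\tilde\psi,\xi)$ for every uniform function $\xi$ supported on $\ell'$-elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), $(\psi,R_T(\theta))=0$ unless $\theta$ has $\ell$-power order. For such $\theta$ we have $\theta(t)=1$, so (i) follows from (C). For such $\theta$, moreover, $R_T(\theta)$ and $R_T(1)$ agree on $\ell'$-elements, by the character formula. To obtain $\tilde\psi$, take the orthogonal projection of $\psi$ to the uniform functions, and replace each $R_T(\theta)$ in it by $R_T(1)$.
\end{proof}

We apply this to the pairs $(H,T)$ in Table 1. In each of them $T$ is cyclic, and the non-central elements of $T$ and of its dual torus are regular with connected centralizers. The normalizer $N=N_H(T)$ has $N/T$ cyclic of order $e$. In the first five rows $N=T\rtimes C$ is a Frobenius group; see \cite{Su,W,DM,Sh1,Ma,Atlas}. The last column is the Landazuri--Seitz lower bound \cite{LS} for the dimension of a faithful $FH$-module. (The exception for ${}^2B_2(8)$ in \cite{LS} concerns its covering groups.) This bound is at least $|T|$.

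\begin{center}
Table 1\\[4pt]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}\hline
$H$&$|T|$&$e$&dimension bound\\ \hline
${}^2B_2(q)$, $q>2$&$q\pm\sqrt{2q}+1$&$4$&$(q-1)\sqrt{q/2}$\\
${}^2G_2(q)$, $q>3$&$q\pm\sqrt{3q}+1$&$6$&$q(q-1)$\\
$G_2(3)$&$13$&$6$&$14$\\
${}^3D_4(q)$&$q^4-q^2+1$&$4$&$q^3(q^2-1)$\\
${}^2F_4(q)$&$q^2+q+1\pm(q+1)\sqrt{2q}>1$&$12$&$q^4(q-1)\sqrt{q/2}$\\ \hline
$\GL_3^\ep(q)$, $q>2$&$q^3-\ep$&$3$&\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{TI}
Let $(H,T)$ be as in Table $1$. Let $1\ne x\in T$ be a $p$-element with $p\nmid|Z(H)|$, and let $P$ be the Sylow $p$-subgroup of $T$. Let $W$ be a simple $FH$-module, with Brauer character $\psi$, on which $x$ acts non-trivially. Suppose that $\deg_W(x)<|x|$.
\begin{enumerate}[\rm(i)]
\item If $\ell=p$, then $\dim W<|T:Z(H)|$. If also $T\neq PZ(H)$, then $\dim W\leq|T:Z(H)|-e$.
\item If $\ell\neq p$, then $\psi$ is unipotent (up to a linear character when $H=\GL_3^\ep(q)$), $W^{\gen x}=0$, and $\psi(x)=-\psi(1)/(|x|-1)$.
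\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $1\ne y\in P$ has $C_H(y)=T$. So $P$ is a trivial intersection Sylow subgroup of $H$, with normalizer $N$. By hypothesis $W|_N$ has no projective summand, so it is indecomposable by the Green correspondence \cite[\S 10]{Al}. As $p\nmid e$, it is a summand of $\Ind_T^NM$ for some indecomposable summand $M$ of $W|_T$. Here $\dim M<|P|$, so $\dim W\leq e(|P|-1)$.

If $T\neq PZ(H)$, then $|T:PZ(H)|\geq e$, because either $N$ is a Frobenius group, or $e=3$ and this index is odd. The required bound follows. If $T=PZ(H)$, then $N/P$ is abelian. The indecomposable $FN$-modules are then uniserial with one-dimensional factors \cite[\S 6]{Al}, and the non-projective ones have dimension less than $|P|$.

(ii) Let $\psi$ belong to $\EC_\ell(H,s)$. If no conjugate of $s$ lies in the dual torus $T^*$, then $\psi$ vanishes on $\gen x\smallsetminus\{1\}$ by \eqref{DL}, contrary to the hypothesis. So let $s\in T^*$ correspond to the character $\theta$ of $T$.

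Suppose that $s$ is not central. Then $\EC_\ell(H,s)$ consists of the irreducible characters $\pm R_T(\theta\eta)$ with $\eta$ of $\ell$-power order. They all agree on $\ell'$-elements, so $\psi$ is the reduction of $\chi=\pm R_T(\theta)$. By the character formula,
$$\chi|_T=m\Ind_{Z(H)}^T(\theta|_{Z(H)})\pm\sum_{w\in N/T}\theta^w$$
for an integer $m$, and the $\theta^w$ are distinct. Since $x$ misses an eigenvalue, some character of $T$ lying over $\theta|_{Z(H)}$ does not occur in $\chi|_T$. Then the others occur at most once, and $\chi(1)<|T:Z(H)|$. But $\chi(1)=|H|_{r'}/|T|\geq|T:Z(H)|$ in every row of the table.

So $s$ is central, and after twisting we have $s=1$. By Lemma \ref{green}(i), $\psi$ is constant on $\gen x\smallsetminus\{1\}$. Hence the non-trivial $|x|$-th roots of unity all occur as eigenvalues with the same positive multiplicity, and the missing eigenvalue is $1$.
\end{proof}

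\begin{corol}\label{fpf}
Let $(G,T)$ be in one of the first five rows of Table $1$, and let $g\in T$ with $\deg_V(g)<n$. Then $\ell\neq p$, $\phi$ is unipotent, $\phi$ vanishes on the non-trivial $r$-elements of $C$, and
\begin{equation}\label{key}
|T|(\phi,\QC_T)=\phi(g)=-\frac{\phi(1)}{n-1}.
\end{equation}
\end{corol}

\begin{proof}
As $\dim V\geq|T|$, we are in case (ii) of Lemma \ref{TI}, and Lemma \ref{green}(i) gives \eqref{key}. Since $V^{\gen g}=0$, the Frobenius complement $C$ permutes the eigenspaces of $g$ freely. So $V$ is a free $FC$-module.
\end{proof}

\section{The case of $\SL_3(q)$ and $\SU_3(q)$}

Let $R$ be a Sylow $r$-subgroup of $\SL_3^\ep(q)$, where $q>2$. A linear character of $R$ is \emph{non-degenerate} if it is non-trivial on each simple root subgroup; for $\ep=-1$ this just means that it is non-trivial. A module is \emph{generic} if such a character occurs in it.

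\begin{propo}\label{sl3}
Let $q>2$, let $p>3$ divide $q^2+\ep q+1$, and let $1\neq x\in\SL_3^\ep(q)$ be a $p$-element. Let $W$ be a non-trivial simple $F\SL_3^\ep(q)$-module. Assume that $W$ is generic, or that $\ep=-1$ and $3\mid(q+1)$. Then $\deg_W(x)=|x|$.
\end{propo}

\begin{proof}
By Lemma \ref{clifford} we may take $W$ to be a simple module for $H=\GL_3^\ep(q)$. Let $x\in T$ as in Table 1, and put $t=|T:Z(H)|=q^2+\ep q+1$. If $W$ is not generic, then $3\mid t$ by assumption, so $t$ is not a power of $p$. Suppose that $\deg_W(x)<|x|$.

Let $\ell=p$. The non-degenerate characters of $R$ are conjugate in $H$. So a generic $W$ has dimension at least $q^2-1\geq t$ if $\ep=-1$. If $\ep=1$, these characters have equal restrictions, in sets of $q-1$, to the unipotent radical of a maximal parabolic subgroup. The $q^2-1$ non-trivial characters of this radical are conjugate, so $\dim W\geq(q-1)(q^2-1)\geq t$. If $W$ is not generic, it still contains the $q-1$ characters of $R$ of degree $q$, so $\dim W\geq t-1$. Each case contradicts Lemma \ref{TI}(i).

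Let $\ell\neq p$. By Lemma \ref{TI}(ii) and (B), we have $W^{\gen x}=0$, and we may write the Brauer character of $W$ as $\psi=c\cdot 1_H+d\chi+s\,\St$ with integers $c,d,s$. Here $\chi$ is the unipotent character of degree $t-1$, and $s$ is the multiplicity in $W$ of a non-degenerate character.

We claim that $c+s\geq0$. If $\ep=-1$, then $c+s=\dim W^R$. If $\ep=1$, then $c+2d+s=\dim W^R$, and $d+s$ is the multiplicity of a non-trivial degenerate linear character of $R$. By (B) this multiplicity is at most $1$. As $s\geq1$, we get $d\leq0$, and the claim follows.

We have $\chi(x)=-1$ and $\St(x)=\ep$. So $\psi(1)-\psi(x)=tm$ with $m=d+(q-\ep)s>0$, and
$$0=\dim W^{\gen x}=\frac{tm}{|x|}+\psi(x)=\Bigl(\frac t{|x|}-1\Bigr)m+(c+s)+(q-1)s.$$
Hence $s=0$ and $|x|=t$. Thus $W$ is not generic and $t$ is a power of $p$, a contradiction.
\end{proof}

\section{Groups of BN-pair rank $1$}

\begin{propo}\label{rank1}
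Theorem {\rm\ref{main}} holds for ${}^2B_2(q)$ and ${}^2G_2(q)$.
\end{propo}

\begin{proof}
The facts used about these groups are in \cite{Su,W}. The split torus, of order $q-1$, acts faithfully on $Z=Z(U)$, so Lemma \ref{higman} covers its elements. By Lemma \ref{regular} we may assume that $g$ is a regular element of an elliptic torus $T$.

If $G={}^2G_2(q)$ and $|T|=q+1$, then $n\geq6$ forces $p$ to be odd. So $g$ lies in a subgroup $\mathrm{PSL}_2(q)$ and $n\leq(q+1)/4$. Lemmas \ref{clifford} and \ref{gl2} give $\deg_V(g)>n-1$.

The other elliptic tori are in Table 1. Suppose that $\deg_V(g)<n$. As $U$ is a trivial intersection subgroup with normalizer of order $(q-1)|U|$, equation \eqref{key} reads
\begin{equation}\label{r1}
-\frac{\phi(1)}{n-1}=-\frac{\phi(1)}{|U|}+\frac{|T|}{(q-1)|U|}\sum_{1\neq u\in U}\QC_T(u)\phi(u).
\end{equation}
In ${}^2B_2(q)$ every unipotent element is conjugate into $C$. So the sum vanishes by Corollary \ref{fpf}, and $n-1=q^2$, which is absurd.

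In ${}^2G_2(q)$ the elements of $U'\smallsetminus Z$ lie in two mutually inverse classes, the only non-trivial unipotent classes with centralizers of even order. They are therefore conjugate into $C$, and $\phi$ vanishes on them. The function $\QC_T$ equals $1$ on $U\smallsetminus U'$ and $(q^2-q+1)/|T|$ on $Z\smallsetminus\{1\}$. Hence
\begin{align*}
|T|\sum_{1\neq u\in U}\QC_T(u)\phi(u)&=(q^2-q+1)\bigl(q\dim V^Z-\phi(1)\bigr)+|T|\bigl(q^3\dim V^U-q\dim V^Z\bigr)\\
&\geq-(q^2-q+1)\phi(1).
\end{align*}
So the right side of \eqref{r1} is at least $-\phi(1)/(q^2-q)$. This gives $n-1\geq q^2-q>|T|$, a contradiction.
\end{proof}

\section{The case of $G_2(q)$}

The lemmas of this section are needed for ${}^3D_4(q)$ as well. So let $G=G_2(q)$, $q>2$, and $k=1$, or let $G={}^3D_4(q)$ and $k=3$. We regard $G_2(q)$ as the centralizer of triality in ${}^3D_4(q)$. The facts below follow from the commutator relations; see \cite[Chapters 2, 3]{GLS}.

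The relative root system has type $G_2$, with simple roots $\al$ (short) and $\be$ (long). A root subgroup $U_\gamma=\{u_\gamma(t)\}$ has order $q$ if $\gamma$ is long, and $q^k$ if $\gamma$ is short. Put $S_\gamma=\gen{U_\gamma,U_{-\gamma}}\cong\SL_2(|U_\gamma|)$, and let $L_\al\geq S_\al$ and $L_\be\geq S_\be$ be the standard Levi subgroups. Set
$$Z=U_{3\al+2\be},\qquad E=U_{3\al+\be}Z,\qquad A=U_{2\al+\be}E,\qquad Q=U_\be U_{\al+\be}A.$$
The group $A$ is abelian and normalized by $L_\be$, and $E$ is a natural module for $S_\be$. The group $Q$ is normalized by $L_\al$, and $Q/Z$ is a vector space over $\FF_q$. It is irreducible under $S_\al$ if $q$ is even. The centralizer of $S_\al$ in $L_\al$ has order $q-1$ and acts faithfully by scalars on $Q/Z$.

As $S_\be$ is transitive on the non-trivial characters of $E$, they all occur in $V$. In particular,
\begin{equation}\label{nontriv}
Q/Z\text{ acts non-trivially on }V^Z.
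\end{equation}

\begin{lemma}\label{levi}
If $g$ lies in $L_\al$ or $L_\be$, then $\deg_V(g)=n$.
\end{lemma}

\begin{proof}
An element of $L_\be$ that centralizes $E$ centralizes $S_\be$, and so lies in the maximally split torus. If it also centralizes $U_{2\al+\be}$, then all roots are trivial on it, and it equals $1$. So $L_\be$ is faithful on $A$, and Lemma \ref{higman} applies.

Let $\Omega$ be the set of non-trivial characters of $Q/Z$ occurring in $V^Z$; it is non-empty by \eqref{nontriv}. By Lemma \ref{higman}, it suffices to show that the kernel $K$ of $L_\al$ on $\Omega$ is trivial. A non-identity scalar fixes no member of $\Omega$, so $C_K(S_\al)=1$. If $K\neq1$, then $[K,S_\al]$ is a non-trivial normal subgroup of $S_\al$ that meets $Z(S_\al)$ trivially. So $q$ is even and $S_\al\leq K$. This contradicts the irreducibility of $Q/Z$.
\end{proof}

\begin{lemma}\label{minus}
Let $q>2$, and let $g$ be a regular element of the elliptic torus $T$ of order $(q+1)(q^k+1)$. Then $\deg_V(g)=n$.
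\end{lemma}

\begin{proof}
The subgroups $S_{3\al+2\be}$ and $S_\al$ commute, and we may assume that $T$ meets their product in a subgroup of index at most $2$. We first find a group $M$ with
$$\SL_2(q)\times\SL_2(q^k)\leq M\leq\GL_2(q)\times\GL_2(q^k)$$
and a homomorphism $M\to G$, extending the map onto $S_{3\al+2\be}S_\al$, with the following property: $g$ is the image of a pair $(x_1,x_2)$ of elements of non-split tori, whose orders $n_1,n_2$ modulo scalars divide $n$ and have maximum $n$.

If $p$ is odd, take $M=\SL_2(q)\times\SL_2(q^k)$. If $p=2$, then $g$ lies in the subtorus of order $(q+1)^2$ contained in $G_2(q)$, so we may assume that $k=1$. Then $T\leq\mathrm{SO}_4^+(q)$, and this group is the quotient of $M=\{(x_1,x_2):\det x_1=\det x_2\}$ by the diagonal scalars. As $N_G(T)$ is transitive on the three involutions of $T$, we may assume that $g^{n/2}$ is not central in $\mathrm{SO}_4^+(q)$. Then $n_1=n_2=n$, and $n\geq8$ by the bound in Lemma \ref{regular}. In both cases $n_1,n_2>1$, since $g$ is regular.

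The group $U_\al$ acts non-trivially on $[V,Z]$. Indeed, otherwise the non-trivial subgroup $[[U_\al,U_\be],U_\be]$ of $Z$ would act trivially on $V=[V,Z]\oplus V^Z$. So some character of $Z\times U_\al$ occurring in $V$ is non-trivial on both factors. Hence both groups $\SL_2$ act non-trivially on some composition factor of $V|_M$. By Lemma \ref{clifford} we may replace this factor by a simple module $W_1\otimes W_2$ for $\GL_2(q_1)\times\GL_2(q_2)$, where $\{q_1,q_2\}=\{q,q^k\}$. Number the factors so that $n_2=n$.

By Lemma \ref{gl2}, the degrees $d_i=\deg_{W_i}(x_i)$ satisfy
$$d_i\geq n_i-\frac{2n_i}{q_i+1}\geq n_i-2.$$
So $d_1\geq3$ unless $n_1=3$ and $q_1=5$. In that case $d_1\geq2$, and $d_2\geq n-1$ because $n$ is odd and $q_2+1$ is even. Thus $d_1+d_2>n$, and Lemma \ref{tensor} applies.
\end{proof}

Let $c(t)\in Q/Z$ be the conjugate of $u_\be(1)$ by $u_\al(t)$. Up to signs, its coordinates are
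$$(1,t,t^2,t^3)\ \text{ if }k=1,\qquad(1,t,t^{q+q^2},t^{1+q+q^2})\ \text{ if }k=3.$$
The group $S_\al$ permutes the lines $\gen{c(t)}$ and $E/Z$ as it permutes the projective line. The long root subgroups generate $X^+\cong\SL_3(q)$. Its Sylow subgroup $R=X^+\cap Q$ has $R/Z$ equal to the sum of the lines $\gen{c(0)}$ and $E/Z$.

In the algebraic group $G_2$, move these two lines to $\gen{c(\tau)}$ and $\gen{c(\tau^q)}$, where $\tau\in\FF_{q^2}\smallsetminus\FF_q$, by an element of the short root $\SL_2$. This twists $X^+$ by the reflection in $\al$, and gives a subgroup $X^-\cong\SU_3(q)$ of $G_2(q)$. Its Sylow subgroup $R=X^-\cap Q$ has $R/Z$ equal to the set of $\FF_q$-points of the plane $\gen{c(\tau),c(\tau^q)}$.

\begin{lemma}\label{generic}
Let $q>2$ and $(G,\ep)\neq(G_2(3),1)$. Then $V|_{X^\ep}$ has a generic composition factor.
\end{lemma}

\begin{proof}
Identify the characters of $Q/Z$ with $\FF_q$-linear forms. By \eqref{nontriv}, some form $\lam\neq0$ occurs in $V^Z$, together with its $S_\al$-conjugates. The function $\lam(c(t))$ is a non-zero polynomial in $t$ of degree at most $D$, where $D=3$ if $k=1$ and $D=q^2+q+1$ if $k=3$. The degree is less than $D$ if $\lam$ vanishes on $E/Z$.

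Let $\ep=1$. Then $\lam$ is non-zero on at least $q^k+1-D\geq2$ of the above lines. As $S_\al$ is doubly transitive on them, a conjugate of $\lam$ is non-degenerate on $R$.

Let $\ep=-1$. By restricting to $G_2(q)$ we may assume that $k=1$. As $q^2-q>3$, we have $\lam(c(\tau'))\neq0$ for some $\tau'\in\FF_{q^2}\smallsetminus\FF_q$. The group $S_\al$ is transitive on this set, so a conjugate of $\lam$ is non-trivial on $R$.
\end{proof}

\begin{propo}\label{g2}
Theorem {\rm\ref{main}} holds for $G_2(q)$.
\end{propo}

\begin{proof}
The elliptic tori have orders $(q+1)^2$ and $q^2+\ep q+1$. By Lemmas \ref{regular}, \ref{levi} and \ref{minus}, we may assume that $n\geq6$ and that $n$ divides $q^2+\ep q+1$. This number is odd and not divisible by $9$. So $p>3$, and $X^\ep$ contains a Sylow $p$-subgroup of $G$. Now apply Lemma \ref{generic} and Proposition \ref{sl3}. The excluded case $G=G_2(3)$, $p=13$ follows from Corollary \ref{fpf} and Lemma \ref{small}.
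\end{proof}

\section{The case of ${}^3D_4(q)$}

We keep the notation of the previous section, with $G={}^3D_4(q)$.

\begin{propo}\label{d4}
Theorem {\rm\ref{main}} holds for ${}^3D_4(q)$.
\end{propo}

The elliptic tori have orders $(q+1)(q^3+1)$, $q^4-q^2+1$ and $(q^2+\ep q+1)^2$ \cite{DM}. Also, ${}^3D_4(2)$ has no regular $3$-element \cite{Atlas}. By Lemmas \ref{regular}, \ref{levi} and \ref{minus}, the proposition reduces to Lemmas \ref{cox} and \ref{square} below.

\subsection{Cyclic Sylow $p$-subgroups}

Put $\Phi=q^4-q^2+1$. The sets $E\smallsetminus\{1\}$ and $A\smallsetminus E$ each lie in a single conjugacy class, with representatives $u_1$ and $u_2$. Let $u$ represent the unipotent class with centralizer of order $2q^8(q^2-q+1)$. Table 2 gives values of the eight unipotent characters \cite{Sp,DM}, where $g\neq1$ lies in the torus of order $\Phi$.

\begin{center}
Table 2\\[4pt]
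{\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$1$&$u_1$&$u_2$&$u$&$g$\\ \hline
$1_G$&$1$&$1$&$1$&$1$&$1$\\
$\ep_1$&$q\Phi$&$-q(q^2-1)$&$q$&$-q(q-1)$&$0$\\
$\ep_2$&$q^7\Phi$&$q^7$&$0$&$0$&$0$\\
$\St$&$q^{12}$&$0$&$0$&$0$&$1$\\
$\rho_1$&$\frac12q^3(q^3+1)^2$&$\frac12q^3(q^3+1)$&$\frac12q^3(q+1)$&$0$&$-1$\\
$\rho_2$&$\frac12q^3(q+1)^2\Phi$&$-\frac12q^3(q^3-2q-1)$&$\frac12q^3(q+1)$&$q^3$&$0$\\
$D^+$&$\frac12q^3(q-1)^2\Phi$&$\frac12q^3(q^3-2q+1)$&$-\frac12q^3(q-1)$&$0$&$0$\\
$D^-$&$\frac12q^3(q^3-1)^2$&$-\frac12q^3(q^3-1)$&$-\frac12q^3(q-1)$&$q^3$&$1$\\ \hline
\end{tabular}}
\end{center}

\medskip
We also need a subgroup centralizing $X^\ep$. Let $\al_1,\al_2,\al_3$ be the outer simple roots of $D_4$ and $\be$ the central one. The algebraic group underlying $X^+$ has simple roots $\be$ and $\al_1+\al_2+\al_3+\be$. It commutes with their common kernel, which is the torus $\{(t_1,t_2,t_3):t_1t_2t_3=1\}$ in the coordinates given by the $\al_i$. The Steinberg endomorphism permutes these coordinates cyclically and raises them to the $q$-th power, and the reflection in $\al$ inverts them. Hence
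\begin{equation}\label{Y}
X^\ep\text{ commutes with a cyclic subgroup $Y^\ep\leq G$ of order }q^2+\ep q+1.
\end{equation}
The two unipotent classes of type $A_2$ in $G$ have centralizers of orders $2q^8(q^2\pm q+1)$. So the regular unipotent elements of $X^-$ are conjugate to $u$.

\begin{lemma}\label{cox}
If $g$ lies in the torus of order $\Phi$, then $\deg_V(g)=n$.
\end{lemma}

\begin{proof}
Suppose not. By Corollary \ref{fpf} and Lemma \ref{small}, $q\geq3$, $\ell\neq p$, $\phi$ is unipotent, and
\begin{equation}\label{a}
a:=-\phi(g)\geq\phi(1)/(q^4-q^2).
\end{equation}
Write the function of Lemma \ref{green}(ii) as
$$\tilde\phi=c\cdot1_G+e_1\ep_1+e_2\ep_2+s\,\St+f_1\rho_1+f_2\rho_2+d_+D^++d_-D^-,$$
and put $f=f_1+f_2$. There are six non-regular unipotent classes, and the seven Green functions are linearly independent and constant on regular unipotent elements. So the characteristic functions of those six classes are uniform. Thus $\phi$ and $\tilde\phi$ agree on all the elements in Table 2.

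\smallskip
(i) \emph{Linear characters of $U$.} Consider the characters of $U/U_{\al+\be}A\cong U_\al\times U_\be$. Let $h_0$ be the multiplicity in $V$ of the trivial one. Let $h_\al$, $h_\be$ be the multiplicities of one that is non-trivial on $U_\al$ only, or on $U_\be$ only. Inducing any of these characters to $G$ gives the Harish-Chandra induction of a Gelfand--Graev character of a Levi subgroup. This is uniform, and its unipotent part is induced from the Steinberg character of that Levi subgroup. So $s$ is the multiplicity in $V$ of a character non-trivial on both factors, and
\begin{equation}\label{h}
h_\be=s+e_1+f,\qquad h_\al=s+e_2+f,\qquad h_0=c+e_1+e_2+s+2f.
\end{equation}

We claim that $h_\al,h_\be\leq1$. If $h_\gamma>0$, then $V$ is a quotient of a module Harish-Chandra induced from a simple $FL_\gamma$-module, which must be unipotent. By (B) for $L_\gamma$, the character $\phi$ is then a constituent of the reduction of an ordinary unipotent character of $G$. For that character the corresponding multiplicity is at most $1$, and the claim follows.

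\smallskip
(ii) \emph{The fixed space of $A$.} Put $b=h_\al+(q-1)s$. The abelian group $B=U_\al U_{\al+\be}A/A$ acts on $V^A$, and its fixed space has dimension $h_0+(q-1)h_\be$. The non-trivial characters of $B$ that are trivial on $U_{\al+\be}$ have total multiplicity $(q^3-1)b$. The subgroup $U_{\al+\be}$ has $q+1$ conjugates in $B$ under $S_\be$, and any two of them generate $B$. Therefore
\begin{equation}\label{VA}
\dim V^A\geq h_0+(q-1)h_\be+(q+1)(q^3-1)b.
\end{equation}
On the other hand, Table 2 gives
$$\dim V^A=\frac{\phi(1)+(q^2-1)\phi(u_1)+(q^5-q^2)\phi(u_2)}{q^5}=c+qe_1+q^6e_2+q^7s+q^3(q+1)f.$$
By \eqref{h}, the left side of \eqref{VA} minus the right side equals $(q^3-1)(q^3-q)(b-f)$. Hence $f$ is real and $f\leq b$.

\smallskip
(iii) \emph{A lower bound for $a$.} The irreducible characters of $Q$ that are non-trivial on $Z$ have degree $q^4$. So each non-trivial character of $E$ has multiplicity at least $q^3$ in $V$. With \eqref{VA} this gives $\phi(1)\geq q^3(q^2-1)+(q+1)(q^3-1)b$. Put $\kappa=1-q^{-3}$. Then \eqref{a} yields
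\begin{equation}\label{lower}
(1-q^{-1})a\geq q-1+\kappa b.
\end{equation}

\smallskip
(iv) \emph{An upper bound for $a$.} For $R=X^-\cap Q$ we have $q\dim V^Z+(q^3-q)\phi(u)=q^3\dim V^R\geq0$. So $\phi(u)\geq-\phi(1)/(q^2-1)\geq-q^2a$. Put $\delta=(q-1)/q^2$. By Table 2,
$$\phi(g)-q^{-3}\phi(u)=\kappa c+s-f+\delta e_1.$$
By \eqref{h} and (ii), $c\geq s-h_\al-h_\be$ and $e_1\geq h_\be-s-b$. Hence
$$(1-q^{-1})a\leq\kappa(h_\al+h_\be-s)-s+b+\delta(s+b-h_\be).$$
Comparing this with \eqref{lower} and substituting $b=h_\al+(q-1)s$, we obtain
$$q-1\leq(1+\delta)(h_\al-s)+(\kappa-\delta)h_\be\leq1+\kappa<2.$$
This contradicts $q\geq3$.
\end{proof}

\subsection{Non-cyclic Sylow $p$-subgroups}

\begin{lemma}\label{square}
If $g$ is a regular element of a torus $T$ of order $(q^2+\ep q+1)^2$, then $\deg_V(g)=n$.
\end{lemma}

\begin{proof}
The torus has exponent $q^2+\ep q+1$, and $N_G(T)/T\cong\SL_2(3)$ \cite{DM}. As $n\geq6$, we have $p>3$. The Sylow $p$-subgroup $S$ of $T$ is a Sylow subgroup of $G$, so by \eqref{Y} we may assume that $S\leq X^\ep Y^\ep$.

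Let $q>2$. Since $C_G(S)=T$, the non-abelian $p'$-group $\SL_2(3)$ acts faithfully, and hence irreducibly, on $\Omega_1(S)\cong\FF_p^2$. After conjugating $g$ we may therefore assume that $\gen g\cap Y^\ep=1$. Then $g=xy$ with $x\in X^\ep$ of order $n$ and $y\in Y^\ep$. The element $y$ acts as a scalar on each composition factor of $V|_{X^\ep Y^\ep}$. So the result follows from Lemma \ref{generic} and Proposition \ref{sl3}.

Let $q=2$. Then $n=7$, and by Lemma \ref{small} we may assume that $\ell=7$. The regular elements of order $7$ form one class \cite{Atlas}, and this class meets $X^+\cong\SL_3(2)$. So let $g\in X^+<G_2(2)'\cong\SU_3(3)$, and suppose that $\deg_V(g)<7$. By Lemmas \ref{clifford} and \ref{TI}(i), all composition factors of $V|_{\SU_3(3)}$ have dimension at most $6$. The only non-trivial such module is the reduction of the ordinary character of degree $6$ \cite{JLPW}. This character has value $-2$ on involutions, so it restricts to $X^+$ as a sum of two characters of degree $3$.

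The element $w=u_\be(1)u_{3\al+\be}(1)\in X^+\cap Q$ has order $4$, and $w^2$ generates $Z$. In the representations of degree $3$ its eigenvalues are $1,\pm\sqrt{-1}$. So $-1$ is not an eigenvalue of $w$ on $V$, and $w$ acts trivially on $V^Z$. As $S_\al$ is irreducible on $Q/Z$, this contradicts \eqref{nontriv}.
\end{proof}

\section{The case of ${}^2F_4(q)$}

Let $G={}^2F_4(q)$. We use the following facts about its structure \cite{Sh1,Sh2,Ma}.

\begin{enumerate}[\rm(a)]
\item One maximal parabolic subgroup has Levi subgroup $\GL_2(q)$, acting faithfully on the center of the unipotent radical.
\item The other is $Q\rtimes({}^2B_2(q)\times C_{q-1})$. The center $Z$ of $Q$ has order $q$; it is centralized by ${}^2B_2(q)$, and $C_{q-1}$ acts faithfully on it. The second center $A$ of $Q$ is elementary abelian of order $q^5$, and $A/Z$ is a natural module $\FF_q^4$ for ${}^2B_2(q)$. The group $Q$ is transitive on the characters of $A$ with a given non-trivial restriction to $Z$.
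\item There are two classes of involutions. One contains $Z\smallsetminus\{1\}$ and has centralizer $Q\rtimes{}^2B_2(q)$, of order prime to $3$; call these involutions \emph{central}. An element of $A\smallsetminus Z$ is central exactly when its image in $A/Z$ spans a point of the Suzuki--Tits ovoid.
\end{enumerate}
In Shinoda's notation, $A$ is generated by the elements $\al_i(t)$ with $8\leq i\leq12$, and $Z$ by those with $i=12$. Recall that the ovoid has $q^2+1$ points, and that every plane meets it in $1$ or $q+1$ points.

\begin{lemma}\label{f4cyc}
If $q>2$ and $g$ lies in a torus $T$ of Table $1$, then $\deg_V(g)=n$.
\end{lemma}

\begin{proof}
Suppose not. The involution of $C\cong C_{12}$ commutes with an element of order $3$, so it is not central. By Corollary \ref{fpf}, $\phi$ vanishes on the non-central involutions. Let $z$ be a central involution. A character $\lam$ of $A$ then has multiplicity
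$$m(\lam)=q^{-5}\bigl(\phi(1)+\sigma(\lam)\phi(z)\bigr)$$
in $V$, where $\sigma(\lam)$ is the sum of the values of $\lam$ on the central involutions in $A$.

If $\lam$ is non-trivial on $Z$, then $\sigma(\lam)=-1$. Otherwise $\lam$ corresponds to a linear form on $A/Z$. If this form vanishes at $j$ points of the ovoid, then $\sigma(\lam)=q-1+q(qj-q^2-1)$. For $j=q^2+1$, $1$ and $q+1$ this gives the values $\sigma_0$, $-\sigma_1$ and $q^2-1$, where
$$\sigma_0=(q-1)(q^3+q+1),\qquad\sigma_1=q^3-q^2+1,\qquad\sigma_0+\sigma_1=q^4.$$
As multiplicities are non-negative, $-\phi(1)/\sigma_0\leq\phi(z)\leq\phi(1)/\sigma_1$. So $\sigma(\lam)\phi(z)\leq\phi(1)/(q-1)$ for $\lam\neq1_A$. With $\mu=\phi(1)/(q^4(q-1))$ we obtain
$$m(\lam)\leq\mu\quad\text{for }\lam\neq1_A,\qquad m(1_A)\leq\frac{\phi(1)}{q\sigma_1}\leq q\mu.$$

The group $U$ has $q-1$ orbits on the characters of $A$ that are non-trivial on $Z$. The group $U/Q$ has $q-1$ involutions, each fixing $q^2$ characters of $A/Z$, and $q^2-q$ elements of order $4$, each fixing $q$ of them. So it has $q^2+2q-3$ orbits on the non-trivial characters of $A/Z$. A $U$-endomorphism of $V$ is determined by its action on one weight space of $A$ from each orbit. Hence
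$$(\phi|_U,\phi|_U)\leq\bigl(q^2+(q-1)+(q^2+2q-3)\bigr)\mu^2\leq3q^2\mu^2.$$

The unipotent elements of $G$ are covered by the $|G:U|/(q-1)^2$ conjugates of $U$, and $(\QC_T,\QC_T)=12/|T|$. So \eqref{key} and the Cauchy--Schwarz inequality give
$$\frac{\phi(1)^2}{|T|^2}<\phi(g)^2\leq\frac{12|T|}{|G|}\sum_{v\text{ unipotent}}|\phi(v)|^2\leq\frac{12|T|}{(q-1)^2}(\phi|_U,\phi|_U)\leq\frac{36|T|\,\phi(1)^2}{q^6(q-1)^4}.$$
As $q\geq8$, we have $|T|<2q^2$. It follows that $(q-1)^4<288$, which is false.
\end{proof}

\begin{propo}\label{f4}
Theorem {\rm\ref{main}} holds for ${}^2F_4(q)$.
\end{propo}

\begin{proof}
By (a) and (b), each of the two Levi subgroups acts faithfully on an abelian $2$-subgroup of $G$. By Lemmas \ref{higman} and \ref{regular}, we may assume that $g$ lies in an elliptic torus $T$ and that $n\geq12$. If $q=2$, then $n=13$, and Corollary \ref{fpf} and Lemma \ref{small} apply. Let $q>2$. By Lemma \ref{f4cyc} and the list of tori in \cite{Sh1}, three cases remain. The subgroups used in them are described in \cite{Ma}.

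If $|T|$ is $q^2+1$ or $(q\pm\sqrt{2q}+1)^2$, then ${}^2B_2(q)\times{}^2B_2(q)$ contains a Sylow $p$-subgroup of $G$. Write $g=(x_1,x_2)$ with $|x_1|=n$, and take a composition factor of $V$ that is non-trivial on the first factor. Proposition \ref{rank1} and Lemma \ref{tensor} give the result.

If $|T|=(q+1)^2$, then $T$ lies in $\SL_2(q)\times\SL_2(q)<\mathrm{Sp}_4(q)$. The odd number $q+1$ is divisible by $3$, and is a power of $3$ only for $q=8$. As $n\geq12$, we get $n\leq(q+1)/3$. Now argue as in the previous case, with Lemmas \ref{clifford} and \ref{gl2} in place of Proposition \ref{rank1}.

If $|T|=q^2-q+1$, then $p>3$, and $\SU_3(q)$ contains a Sylow $p$-subgroup of $G$. Since $3\mid(q+1)$, Proposition \ref{sl3} applies to any non-trivial composition factor of $V|_{\SU_3(q)}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Combine Propositions \ref{rank1}, \ref{g2}, \ref{d4} and \ref{f4}.
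\end{proof}

\end{document}
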